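\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\Emb}{Emb}

\title[Coloring Boolean algebras by measure]{Coloring subalgebras of the countable atomless Boolean algebra by measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We use the binary digits of the measure of a clopen set to give a short proof that the 3-atom Boolean algebra has infinite big Ramsey degree in the countable atomless Boolean algebra. A further argument gives the same for two atoms.
\end{abstract}

\maketitle

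\section{Introduction}

Our aim is to give a short proof of the following theorem of Bartošová, Chodounský, Csima, Hubička, Konečný, Lakerdas-Gayle, Todorcevic, Unger, and Zucker.

\begin{theorem}[{\cite[Theorem~1.1]{Osc}}]
\label{thm:main}
The 3-atom subalgebras of the countable atomless Boolean algebra $\str B$ can be colored with infinitely many colors so that all the colors occur inside each atomless subalgebra of $\str B$.
\end{theorem}

Recall that the \emph{big Ramsey degree} of a finite structure $\str A$ in $\str B$ is the least $\ell<\omega$ such that any finite coloring of the set $\Emb(\str A,\str B)$ of embeddings takes at most $\ell$ values on $\Emb(\str A,\str C)$ for some copy $\str C$ of $\str B$ in $\str B$. The degree is infinite if no such $\ell$ exists. By merging colors, one sees from Theorem~\ref{thm:main} that this is the case for the 3-atom algebra. The theorem arose from a problem of Kechris, Pestov, and Todorcevic~\cite[Problem~11.2]{KPT}. It sets $\str B$ apart from the order of the rationals~\cite{Devlin} and the random graph~\cite{LSV}, whose degrees are finite. Mašulović~\cite{Masulovic} has since shown that the topological Boolean algebra $\mathcal P(\omega)$ also has finite degrees, with respect to Borel colorings.

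The proof in~\cite{Osc} represents $\str B$ as an interval algebra, numbers the possible endpoints, and counts how often the endpoints of two atoms alternate in this numbering. One lemma finds elements that avoid a given finite set of endpoints. A second lemma cuts such elements out of a pair and distinguishes two cases in order to raise the count by exactly one. Induction then produces every color. A route through a theorem of Baumgartner~\cite{Baumgartner} on topological copies of the rationals is also sketched, for four atoms, in~\cite[Section~4]{Osc}. We are not aware of other proofs.

We keep the idea of counting alternations, or \emph{oscillation}. It is due to Todorcevic~\cite{Todorcevic}, and reached~\cite{Osc} through the work of Chodounský, Eskew, and Weinert~\cite{CEW}. What we change is the object that oscillates: we forget everything about an atom except its measure, and look at the binary digits of that number. The measures of disjoint sets add up and tend to zero. As a result, neither of the two lemmas is needed, and a subalgebra of any prescribed color can be written down at once. The complete proof is in Sections~\ref{sec:measure} and~\ref{sec:osc}. It applies to all infinite subalgebras, atomless or not.

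The tools are familiar from other settings. Sequences with consecutive supports appear in the folklore oscillation argument for vector spaces~\cite[Section~3.2]{LNPS}, and colorings that count patterns of digits are standard in the theory of partition regularity; see, e.g.,~\cite{DHLL}.

The measure also settles~\cite[Problem~1.4]{Osc}, which asks for the degree of the 2-atom algebra and which, as far as we know, has remained open. This degree is infinite as well.

\begin{theorem}
\label{thm:all}
For every $k\geq 2$, the $k$-atom subalgebras of $\str B$ can be colored with infinitely many colors so that all the colors occur inside each atomless subalgebra of $\str B$.
\end{theorem}

This is proved in Section~\ref{sec:two}, which is not needed for Theorem~\ref{thm:main}.

\section{Clopen sets and their binary digits}
\label{sec:measure}

We take $\str B$ to be the algebra of clopen subsets of the Cantor space $X=2^\omega$, and let $\mu$ be the fair coin-tossing measure. A clopen set is a finite disjoint union of cylinders. So if $a\in\str B$ is neither $\emptyset$ nor $X$, then $\mu(a)$ is a dyadic rational in $(0,1)$, and
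\[
\mu(a)=\sum_{j\in D(a)}2^{-j}
\]
for a unique finite non-empty set $D(a)$ of positive integers.

\begin{observation}
\label{obs:blocks}
Any infinite family of pairwise disjoint non-empty elements of $\str B$ has members $a_0,a_1,\ldots$ such that
\[
\min D(a_0)\geq 3\qquad\text{and}\qquad \min D(a_{i+1})\geq\max D(a_i)+2\quad\text{for all } i<\omega.
\]
If $a=\bigcup_{i\in I}a_i$ with $I$ finite and non-empty, then $D(a)=\bigcup_{i\in I}D(a_i)$ and $\mu(a)<1/4$.
\end{observation}

\begin{proof}
The measures of the members sum to at most $1$, so arbitrarily small measures occur. Since $\mu(a)<2^{-m}$ is equivalent to $\min D(a)>m$, we can pick the $a_i$ one after another. The sets $D(a_i)$ are pairwise disjoint, so the numbers $\mu(a_i)$ add without carries.
\end{proof}

\section{Oscillation of digits}
\label{sec:osc}

\begin{definition}
Let $\str A$ be a subalgebra of $\str B$ with three atoms $b,c,d$, where $\mu(b)\leq\mu(c)\leq\mu(d)$. List $D(b)\cup D(c)$ in increasing order, and let $\chi(\str A)$ be the number of maximal runs of elements of $D(b)$ in this list.
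\end{definition}

Thus $\chi(\str A)$ is a positive integer. It depends only on the measures of the atoms, so ties among them do not matter. Since atomless subalgebras are infinite, Theorem~\ref{thm:main} is contained in the next statement.

\begin{theorem}
\label{thm:osc}
Every infinite subalgebra $\str C$ of $\str B$ has, for each $n\geq 1$, a 3-atom subalgebra $\str A$ with $\chi(\str A)=n$.
\end{theorem}

\begin{proof}
Like every infinite Boolean algebra, $\str C$ has infinitely many pairwise disjoint non-empty elements. (Split $X$ into two non-empty elements of $\str C$, keep one with infinitely many elements of $\str C$ below it, set the other aside, and repeat.) Choose $a_0,a_1,\ldots$ among them as in Observation~\ref{obs:blocks}, and let $\str A$ be generated by
\[
b=a_1\cup a_3\cup\dots\cup a_{2n-1}\qquad\text{and}\qquad c=a_0\cup a_2\cup\dots\cup a_{2n-2}.
\]
The numbers $\mu(a_i)$ decrease, so $\mu(b)<\mu(c)<1/4$, while the third atom $X\setminus(b\cup c)$ has measure above $1/2$. The increasing list of $D(b)\cup D(c)$ passes through $D(a_0),D(a_1),\ldots,D(a_{2n-1})$ in turn, and $D(b)$ consists of the $n$ blocks with odd index. Hence $\chi(\str A)=n$.
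\end{proof}

\section{Two atoms via subtraction}
\label{sec:two}

So far we have only added measures. For Theorem~\ref{thm:all} we also subtract them. Given a finite binary word $w$, write $\rho(w)$ for the number of maximal runs of $1$'s in $w$. If $a\in\str B\setminus\{\emptyset,X\}$ and $\mu(a)=0.w1$ in binary, put
\[
r(a)=\rho(w1)\qquad\text{and}\qquad s(a)=\rho(w).
\]

\begin{lemma}
\label{lem:odd}
If $\str C$ is an atomless subalgebra of $\str B$, then each non-empty $a\in\str C$ has a non-empty proper subset $b\in\str C$ with $r(b)$ odd.
\end{lemma}

\begin{proof}
By repeatedly splitting and keeping a piece of at most half the measure, we can shrink any non-empty element of $\str C$ to one of arbitrarily small positive measure. So there are non-empty sets $a\supsetneq c_0\supsetneq c_1\supsetneq c_2$ in $\str C$ with $\min D(c_{i+1})\geq\max D(c_i)+2$ for $i=0,1$. Choose $i<j$ such that $s(c_i)$ and $s(c_j)$ have the same parity, and put $b=c_i\setminus c_j$. For some possibly empty words $u$ and $v$, the binary expansions line up as
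\[
\begin{array}{rcl@{\,}c@{\;}c@{\;}c@{\;}c@{\;}l}
\mu(c_i)&=&0.&u&1&0&0\cdots0&0,\\
\mu(c_j)&=&0.&0\cdots0&0&0&v&1,\\
\mu(b)&=&0.&u&0&1&\bar v&1,
\end{array}
\]
where $\bar v$ is $v$ with $0$ and $1$ interchanged. (To check the third row, add it to the second.) The word $1\bar v1$ has $\rho(v)$ maximal runs of $0$'s, and hence $\rho(v)+1$ maximal runs of $1$'s. Therefore
\[
r(b)=\rho(u)+\rho(v)+1=s(c_i)+s(c_j)+1,
\]
which is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Given a $k$-atom subalgebra, let $d$ be an atom of greatest measure, and color the subalgebra by the largest $n<\omega$ such that $2^n$ divides the positive integer $r(X\setminus d)$. Again the color depends only on the measures of the atoms.

Let $\str C$ be an atomless subalgebra and let $n<\omega$. Take infinitely many pairwise disjoint non-empty elements of $\str C$, and shrink each by Lemma~\ref{lem:odd} to make its value of $r$ odd. For infinitely many of them, this value has the same odd residue $q$ modulo $2^{n+1}$. Choose $a_0,a_1,\ldots$ among these as in Observation~\ref{obs:blocks}, and put $b=\bigcup_{i<2^n}a_i$. Successive blocks $D(a_i)$ are separated by at least one digit $0$, so
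\[
r(b)=\sum_{i<2^n}r(a_i)\equiv 2^nq\equiv 2^n\pmod{2^{n+1}}.
\]
Partition $b$ into $k-1$ non-empty elements of $\str C$. Together with $d=X\setminus b$, which has measure above $3/4$, they are the atoms of a subalgebra of $\str C$ of color $n$.
\end{proof}

\section*{AI use statement}

An AI system found the proofs in this note and wrote the text.

\end{document}
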